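\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{An isoperimetric inequality for abelian groups and\\
the generalized Erd\H{o}s--Ginzburg--Ziv constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite abelian group $G$ and a multiple $r$ of its exponent,
let $s_r(G)$ be the least length that forces a sequence over $G$
to contain $r$ terms with zero sum.
Gao proved that $s_r(G)=r+D(G)-1$ when $r\geq|G|$,
where $D(G)$ is the Davenport constant.
The same formula is conjectured for all $r\geq D(G)$,
a threshold that can be exponentially smaller.
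We prove it for every finite abelian group from a threshold
$O(D(G)\log|G|\log\log|G|)$, which is polynomial in $D(G)$,
and for every abelian $p$-group from the threshold $3D(G)+2\exp(G)-5$.
The main tool for general groups is a sharp lower bound on $|A+B|$
in terms of $|B|$, valid for all generating sets $A$ that contain zero.
\end{abstract}

\section{Introduction}

This article deals with three related questions:
how slowly a subset of an abelian group can grow when a generating set is added to it
(Section~\ref{sec:iso}),
which elements are sums of a prescribed number of terms of a sequence
(Section~\ref{sec:sums}),
and when the generalized Erd\H{o}s--Ginzburg--Ziv constant
attains its elementary lower bound
(Sections~\ref{sec:Gao}, \ref{sec:sums} and~\ref{sec:p}).
Section~\ref{sec:p} does not depend on Sections~\ref{sec:iso} and~\ref{sec:sums}.
We begin with notation.

Let $G\cong\Z_{n_1}\oplus\cdots\oplus\Z_{n_d}$, where $n_1\mid\cdots\mid n_d$.
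The numbers $n_i$ are the \emph{invariant factors} of $G$, and $\exp(G)=n_d$.
The \emph{Davenport constant} $D(G)$ is the least $N$ such that
any $N$ elements of $G$, with repetitions allowed,
include a nonempty zero-sum subsequence.
Put
\[
 \delta(G)=D(G)-1,\qquad \delta^*(G)=\sum_{i=1}^d(n_i-1),
\]
and let $\rho(G)$ be the number of prime factors of $|G|$, counted with multiplicity.
For every subgroup $H$, we have the standard inequalities
\begin{equation}\label{eq:standard}
 \rho(G)\leq\log_2|G|\leq\delta^*(G)\leq\delta(G),
 \qquad
 \delta(H)+\delta(G/H)\leq\delta(G).
\end{equation}

A nonempty set or sequence \emph{spans} a coset $C$
if $C$ is the smallest coset of a subgroup that contains it.
For a sequence $S$ over $G$, we write $|S|$ for its length,
$\Sigma_j(S)$ for the set of sums of its subsequences of length $j$,
and $\Sigma(S)=\bigcup_{j\geq0}\Sigma_j(S)$.
In particular, $0\in\Sigma(S)$.
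The sequence $S-a$ is obtained by subtracting $a$ from every term.

\section{Generalized Erd\H{o}s--Ginzburg--Ziv constants}\label{sec:Gao}

For a multiple $r$ of $\exp(G)$, the constant $s_r(G)$ is the least $N$
such that $0\in\Sigma_r(S)$ for all sequences $S$ of length $N$ over $G$.
Appending $r-1$ zeros to a zero-sum-free sequence of length $\delta(G)$ shows that
\begin{equation}\label{eq:lower}
 s_r(G)\;\geq\; r+D(G)-1 .
\end{equation}
Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved that equality holds for $G=\Z_r$.
Gao \cite{Gao96,Gao03} extended their theorem to all finite abelian groups:
\begin{equation}\label{eq:Gao}
 s_r(G)\;=\;r+D(G)-1
\end{equation}
whenever $r\geq|G|$.
He also showed that \eqref{eq:Gao} fails when $r<D(G)$.
Gao, Han, Peng and Sun \cite{GHPS} conjectured that it holds for all $r\geq D(G)$.
If $k$ is a prime power, then $D(\Z_k^d)=(k-1)d+1$ by Olson's theorem \cite{Olson},
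and the conjecture reads
\begin{equation}\label{eq:conj}
 s_{km}(\Z_k^d)\;=\;km+(k-1)d
 \qquad\text{for } km>(k-1)d .
\end{equation}
It appears in this form in Sidorenko's paper \cite{Sid18},
which links the constants $s_r(G)$ to codegree Tur\'an densities.
Kubertin \cite{Kubertin} had proposed the same equality for $m\geq d$.
Gao's theorem gives it only for $m\geq k^{d-1}$.

Published progress concerns special families of groups.
Sidorenko \cite{Sid20} proved \eqref{eq:conj} for $k=2$.
For $k$ a power of $p$, He \cite{He} obtained the equality in \eqref{eq:conj}
when $m\geq p+d$ and $2p\geq 7d-3$.
Zhang and Zhang \cite{ZZ} recently completed the case $d=3$, $m\geq3$
for all prime powers $k$.
Further families are treated in \cite{GHPS,HZ,Kubertin}.
For arbitrary groups, we know of no earlier threshold for \eqref{eq:Gao}
that is subexponential in $D(G)$.

In Section~\ref{sec:sums}, we prove \eqref{eq:Gao}
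for every nontrivial finite abelian group as soon as
\begin{equation}\label{eq:general}
 r\;\geq\;2\,\delta(G)\,\bigl(\rho(G)+1\bigr)\ln\bigl(2\rho(G)+2\bigr).
\end{equation}
By \eqref{eq:standard}, this threshold is $O(D(G)\log|G|\log\log|G|)$,
and hence $O(D(G)^2\log D(G))$.
The proof does not require knowing $D(G)$.
Since $D(\Z_k^d)\leq k(1+d\ln k)$ (see \cite{AGP}),
for each fixed $k$ the condition $m\geq k^{d-1}$ is replaced by $m\geq C_k\,d^2\log d$,
where $d\geq2$.

In Section~\ref{sec:p}, a different argument proves \eqref{eq:Gao}
for every abelian $p$-group as soon as
\begin{equation}\label{eq:pgroup}
 r\;\geq\;3D(G)+2\exp(G)-5 .
\end{equation}
Thus the conjectured threshold is correct up to an absolute constant
for all primes, exponents and ranks.
In particular, for every prime power $k$ and every $d$,
\begin{equation}\label{eq:primepower}
 s_{km}(\Z_k^d)\;=\;km+(k-1)d
 \qquad\text{for } km\geq(k-1)(3d+2).
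\end{equation}
We do not reach the exact threshold $r\geq D(G)$.

\section{Isoperimetric problem for abelian groups}\label{sec:iso}

The \emph{box} $Q=Q(n_1,\ldots,n_d)$ consists of the integer vectors $x$
with $0\leq x_i<n_i$ for all $i$.
Two vectors are adjacent if they differ by $1$ in a single coordinate.
For $B\subseteq Q$, let $\Gamma(B)$ consist of $B$ and all vectors adjacent to it.
Define
\[
 \gamma_Q(b)=\min\{|\Gamma(B)|:\;B\subseteq Q,\ |B|=b\},\qquad 0\leq b\leq|Q| .
\]
This function does not depend on the order of the sides,
and sides of length $1$ may be omitted.

Suppose that $n_1\leq\cdots\leq n_d$.
The \emph{simplicial order} lists the vectors by increasing coordinate sum.
Among vectors with equal sums, $x$ precedes $y$
if $x_i>y_i$ at the first coordinate where they differ.
We use the following theorem of Moghadam and of Bollob\'as and Leader.

\begin{theorem}[\cite{BL,Mog}]\label{th:grid}
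If $I$ is an initial segment of the simplicial order on a box $Q$,
then $\Gamma(I)$ is also an initial segment, and $|\Gamma(I)|=\gamma_Q(|I|)$.
\end{theorem}

In particular, $\gamma_Q$ is nondecreasing.
Let $Q(G)$ be the box whose sides are the invariant factors of $G$.

\begin{theorem}\label{th:iso}
If a set $A$ spans a finite abelian group $G$, then for every $B\subseteq G$,
\[
 |A+B|\;\geq\;\gamma_{Q(G)}(|B|).
\]
\end{theorem}

The bound is attained for every $G$ and every value of $|B|$:
take $A=\{0,e_1,\ldots,e_d\}$, where $e_1,\ldots,e_d$ is the standard basis,
and let $B$ be an initial segment.
Our proof uses compressions, as in \cite{BL}.
A general spanning set leads to a box of the wrong shape,
so we first compare boxes of equal volume.

\begin{lemma}\label{lem:rectangle}
If $uv=u'v'$ and $\min(u',v')\leq\min(u,v)$, then
$\gamma_{Q(u,v)}\geq\gamma_{Q(u',v')}$.
\end{lemma}

\begin{proof}
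Assume $u\leq v$.
For $b\geq1$, let $\mu(b)$ be the least $m$ with $\binom{m+1}{2}\geq b$.
It suffices to show that
\begin{equation}\label{eq:rectangle}
 \gamma_{Q(u,v)}(b)-b\;=\;\min\{u,\ \mu(b)+1,\ \mu(uv-b)\}
 \qquad\text{for } 0<b<uv,
\end{equation}
because the right side is nondecreasing in $u$ when $uv$ is fixed.

Let $I$ be the initial segment of size $b$. We count $\Gamma(I)\setminus I$.
The diagonals $x_1+x_2=\mathrm{const}$ have sizes
$1,2,\ldots,u-1,u,\ldots,u,u-1,\ldots,1$.

If $b\leq\binom u2$, the last point of $I$ lies on a diagonal of size $m=\mu(b)<u$,
which is followed by one of size $m+1$.
If $I$ has $i\geq1$ points on the former diagonal, the count is $(m-i)+(i+1)=m+1$.
Here $\mu(uv-b)\geq u\geq m+1$.

If $uv-b\leq\binom u2$, the first point outside $I$ lies on a diagonal
of size $m=\mu(uv-b)<u$, which is followed by one of size $m-1$.
If $I$ has $i<m$ points on the former diagonal, the count is $(m-i)+i=m$.
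Here $\mu(b)\geq u>m$.

In the remaining case, the first point outside $I$ lies on a diagonal of size $u$,
and the same count gives $(u-i)+i=u$.
Here $\mu(b)\geq u$ and $\mu(uv-b)\geq u$.
All three cases agree with \eqref{eq:rectangle}.
\end{proof}

\begin{lemma}\label{lem:product}
Let $Q_1,Q_2,Q$ be boxes with $|Q_1|=|Q_2|$ and $\gamma_{Q_1}\geq\gamma_{Q_2}$.
Then $\gamma_{Q_1\times Q}\geq\gamma_{Q_2\times Q}$.
\end{lemma}

\begin{proof}
Let $B\subseteq Q_1\times Q$, and let $b(y)$ be the size of its fibre over $y\in Q$.
Form $B^*\subseteq Q_2\times Q$ by placing over each $y$
the initial segment of $Q_2$ of size $b(y)$.
Initial segments are nested.
By Theorem~\ref{th:grid}, the size of the fibre of $\Gamma(B^*)$ over $y$
is therefore the maximum of $\gamma_{Q_2}(b(y))$
and the numbers $b(y')$ with $y'$ adjacent to $y$.
The fibre of $\Gamma(B)$ over $y$ is at least this large.
Hence $|\Gamma(B)|\geq|\Gamma(B^*)|\geq\gamma_{Q_2\times Q}(|B|)$.
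\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
We use induction on $|G|$. There is nothing to prove for the trivial group.
After a translation, $0\in A$ and $A$ generates $G$.
Choose a nonzero $a\in A$, and put $K=\langle a\rangle$, $m=|K|$ and $Q'=Q(G/K)$.
The image $\bar A$ of $A$ spans $G/K$.

We first compare $G$ with the box $Q'\times Q(m)$.
For $1\leq l\leq m$, let $B_l$ and $C_l$ be the sets of cosets of $K$
that contain at least $l$ elements of $B$ and of $A+B$, respectively.
Put $B_0=\emptyset$.
Clearly $C_l\supseteq\bar A+B_l$.
A nonempty proper subset of a coset of $K$ is not invariant under adding $a$,
so also $C_l\supseteq B_{l-1}$.
The induction hypothesis gives
\begin{equation}\label{eq:levels}
 |A+B|\;=\;\sum_{l=1}^m|C_l|
 \;\geq\;\sum_{l=1}^m\max\bigl\{\gamma_{Q'}(|B_l|),\ |B_{l-1}|\bigr\}.
\end{equation}
Let $B^*\subseteq Q'\times Q(m)$ have as its successive fibres
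the initial segments of sizes $|B_1|\geq\cdots\geq|B_m|$.
Then $|B^*|=|B|$, and by Theorem~\ref{th:grid}
the right side of \eqref{eq:levels} equals $|\Gamma(B^*)|$.
Thus
\begin{equation}\label{eq:first}
 |A+B|\;\geq\;\gamma_{Q'\times Q(m)}(|B|).
\end{equation}

Next, we transform $Q'\times Q(m)$ into $Q(G)$.
Let $n_1\mid\cdots\mid n_d$ and $n'_1\mid\cdots\mid n'_d$
be the invariant factors of $G$ and $G/K$,
with the second list padded by initial ones. Put $n_0=1$. Then
\begin{equation}\label{eq:interlace}
 n_{i-1}\mid n'_i\mid n_i\qquad(1\leq i\leq d).
\end{equation}
Indeed, the number of invariant factors of $G$ divisible by a prime power $p^j$
is the $p$-rank of $p^{j-1}G$.
The group $p^{j-1}(G/K)$ is a quotient of $p^{j-1}G$ by a cyclic subgroup,
so its $p$-rank is smaller by $0$ or $1$.

Put $c_i=\prod_{l\leq i}n_l/n'_l$.
By \eqref{eq:interlace}, $c_i$ is an integer and $c_i\leq n_i$.
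Also, $c_0=1$ and $c_d=m$.
Consider the boxes
\[
 Q_i=Q(n'_1,\ldots,n'_i,\,c_i,\,n_{i+1},\ldots,n_d),\qquad 0\leq i\leq d .
\]
We pass from $Q_i$ to $Q_{i-1}$ by replacing the sides $n'_i,c_i$ with $c_{i-1},n_i$.
The two pairs have the same product, and $n_i\geq\max(n'_i,c_i)$.
Hence $c_{i-1}\leq\min(n'_i,c_i)$,
and Lemmas~\ref{lem:rectangle} and~\ref{lem:product} give
$\gamma_{Q_i}\geq\gamma_{Q_{i-1}}$.
Since $Q_d=Q'\times Q(m)$ and $Q_0=Q(G)$, the theorem follows from \eqref{eq:first}.
\end{proof}

The bound in Theorem~\ref{th:iso} does not depend on $A$,
so it can be iterated with a different set at each step.

\begin{corollary}\label{cor:cover}
If each of the sets $A_1,\ldots,A_k$ spans $G$ and $k\geq\delta^*(G)$,
then $A_1+\cdots+A_k=G$.
\end{corollary}

\begin{proof}
Let $I_j$ be the set of vectors of $Q(G)$ with coordinate sum at most $j$.
It is an initial segment, and $\Gamma(I_j)=I_{j+1}$.
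Starting from $|I_0|=1$, Theorems~\ref{th:grid} and~\ref{th:iso} give
$|A_1+\cdots+A_j|\geq|I_j|$ by induction on $j$.
Finally, $I_k=Q(G)$.
\end{proof}

The case $A_1=\cdots=A_k$ is a theorem of Klopsch and Lev \cite{KL}.
We need unequal sets because each term of a sequence may be used only once.

\section{Sums of a prescribed number of terms}\label{sec:sums}

In this section, $G$ is a nontrivial finite abelian group,
$\delta=\delta(G)$ and $\rho=\rho(G)$.
The next theorem determines $\Sigma_j(S)$ for all but the extreme values of $j$.

\begin{theorem}\label{th:structure}
Let $S$ be a sequence over $G$ of length
\begin{equation}\label{eq:length}
 N\;\geq\;2\delta(\rho+1)\ln(2\rho+2).
\end{equation}
Then there is an element $a\in G$ such that
\[
 \Sigma_j(S)\;=\;ja+\Sigma(S-a)
 \qquad\text{for all } \delta\leq j\leq N-\delta .
\]
\end{theorem}

Gao's argument \cite{Gao96} adjusts the length of a subsequence
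by means of a frequently repeated element.
A sequence as short as \eqref{eq:length} may have no repetitions at all.
We replace the repeated element by a coset
whose terms can produce every possible sum.
Such cosets also occur in the work of Grynkiewicz, Marchan and Ordaz \cite{GMO}.
The random colouring in the next lemma follows the method of
C\u{a}linescu, Chekuri and Vondr\'ak \cite{CCV} for packing bases of a polymatroid.

\begin{lemma}\label{lem:packing}
If \eqref{eq:length} holds, there is a coset $C$ that contains at least $2\delta$ terms of $S$
and is spanned by each of $\delta$ disjoint subsequences of $S$.
\end{lemma}

\begin{proof}
Put $c=2\delta\ln(2\rho+2)\geq2\delta$.
For a coset $C$ of a subgroup $H$, let $h(C)=\rho(H)+1$,
and let $w(C)$ be the number of terms of $S$ in $C$.
Set $h(\emptyset)=w(\emptyset)=0$.
Choose a coset $C$ that maximizes $w(C)-c\,h(C)$.
The maximum is nonnegative, as the value at $G$ is nonnegative by \eqref{eq:length}.
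Therefore,
\begin{equation}\label{eq:spread}
 w(C)-w(C')\;\geq\;c\,\bigl(h(C)-h(C')\bigr)
\end{equation}
whenever $C'\subseteq C$ is a coset or is empty.
In particular, $w(C)\geq c\geq2\delta$.

Let the terms in $C$ arrive at independent exponential times of rate $1$.
Let $C_t$ be the coset spanned by the terms that have arrived by time $t$,
or the empty set if there are none. Put $Z_t=h(C)-h(C_t)$.
By \eqref{eq:spread}, at least $cZ_t$ terms lie in $C\setminus C_t$.
None of them has arrived, and the arrival of any one decreases $Z_t$ by at least $1$.
Hence $\frac{d}{dt}\mathbb{E}Z_t\leq-c\,\mathbb{E}Z_t$, and so
\[
 \mathbb{P}(C_t\neq C)\;\leq\;\mathbb{E}Z_t\;\leq\;(\rho+1)e^{-ct}.
\]
At $t=1/(2\delta)$, the right side equals $1/2$,
while each term has arrived with probability $1-e^{-t}\leq1/(2\delta)$.

Now colour the terms in $C$ independently and uniformly with $2\delta$ colours.
By the preceding estimate and monotonicity,
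each colour class spans $C$ with probability at least $1/2$.
Thus some colouring has at least $\delta$ classes that span $C$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $T$ be a sequence over a finite abelian group $H$, and let $k=\delta^*(H)$.
If $T$ has $k$ disjoint subsequences that span $H$,
then $\Sigma_i(T)=H$ for all $k\leq i\leq|T|-k$.
\end{lemma}

\begin{proof}
We may assume that $H$ is nontrivial.
Enlarge the given subsequences to a partition $T_1,\ldots,T_k$ of $T$.
Every part has at least two terms,
so we can write $i=i_1+\cdots+i_k$ with $1\leq i_l\leq|T_l|-1$.
The difference of any two terms of $T_l$
is also a difference of two elements of $\Sigma_{i_l}(T_l)$.
Hence $\Sigma_{i_l}(T_l)$ spans $H$.
By Corollary~\ref{cor:cover},
\[
 \Sigma_i(T)\;\supseteq\;\Sigma_{i_1}(T_1)+\cdots+\Sigma_{i_k}(T_k)\;=\;H . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
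Let $C=a+H$ be the coset from Lemma~\ref{lem:packing}.
Replacing $S$ by $S-a$, we may assume that $a=0$.
Fix $g\in\Sigma(S)$ and $\delta\leq j\leq N-\delta$.
We have to show that $g\in\Sigma_j(S)$.

Let $T$ consist of the terms in $H$, and let $U$ consist of the other terms.
Put $k=\delta^*(H)$ and $f=\delta(G/H)$.
By \eqref{eq:standard}, $k+f\leq\delta$.
Lemmas~\ref{lem:packing} and~\ref{lem:absorb} give $|T|\geq2\delta$ and
\begin{equation}\label{eq:T}
 \Sigma_i(T)=H\qquad\text{for } k\leq i\leq|T|-k .
\end{equation}

Call a subsequence of $U$ \emph{admissible} if its sum lies in $g+H$.
There is at least one, possibly empty, since $g\in\Sigma(S)$.
Any $f+1$ terms include a nonempty subsequence with sum in $H$.
So an admissible subsequence with more than $f$ terms
can be shortened to another one by deleting between $1$ and $f+1$ terms.
Likewise, one that omits more than $f$ terms of $U$
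can be lengthened by between $1$ and $f+1$ terms.
Consequently, there are admissible subsequences of lengths $l_0<\cdots<l_s$ with
\[
 l_0\leq f,\qquad l_s\geq|U|-f,\qquad l_{i+1}-l_i\leq f+1 .
\]

Put $x=j-|T|+k$ and $y=j-k$. Then
\[
 x\leq|U|-\delta+k\leq|U|-f,\qquad
 y\geq\delta-k\geq f,\qquad
 y-x=|T|-2k\geq f .
\]
Let $l_i$ be the first length in our list that is at least $x$.
If $i=0$, then $l_i\leq f\leq y$.
Otherwise, $l_i\leq(x-1)+(f+1)\leq y$.
In either case, $k\leq j-l_i\leq|T|-k$.
By \eqref{eq:T}, an admissible subsequence of length $l_i$
can be completed by $j-l_i$ terms of $T$ to a subsequence with sum $g$.
\end{proof}

\begin{remark}
The range of $j$ in Theorem~\ref{th:structure} cannot be enlarged for any $G$.
Let $S$ consist of $N-\delta$ zeros and a zero-sum-free sequence of length $\delta$ with sum $g$.
Then $\Sigma_\delta(S)=\Sigma(S)$, but $g\notin\Sigma_{\delta-1}(S)$.
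So $\Sigma_{\delta-1}(S)$ is not a translate of $\Sigma_\delta(S)$.
Taking complements gives the same conclusion at the other end of the range.
\end{remark}

\begin{theorem}\label{th:main}
Let $G$ be a nontrivial finite abelian group.
If $r$ is a multiple of $\exp(G)$ that satisfies \eqref{eq:general}, then
\[
 s_r(G)\;=\;r+D(G)-1 .
\]
\end{theorem}

\begin{proof}
Let $|S|=r+\delta$.
Theorem~\ref{th:structure} applies with $j=r$.
Since $ra=0$, it gives $\Sigma_r(S)=\Sigma(S-a)$, and this set contains $0$.
The opposite inequality is \eqref{eq:lower}.
\end{proof}

\section{A linear threshold for $p$-groups}\label{sec:p}

Let $G$ be a nontrivial abelian $p$-group, $q=\exp(G)$ and $\delta=\delta(G)$.
We work in the group algebra $\F_p[G]$ with basis $X^g$, $g\in G$.
Olson \cite{Olson} proved that $\delta=\delta^*(G)$ and that
\begin{equation}\label{eq:Olson}
 \prod_{i=1}^{\delta+1}\bigl(X^{a_i}-X^{b_i}\bigr)=0
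 \qquad\text{for all } a_i,b_i\in G .
\end{equation}

Given a sequence $g_1,\ldots,g_N$, put $z_i=X^{g_i}$,
and put $z_W=\prod_{i\in W}z_i$ for a set $W$ of indices.
A \emph{matching} $M$ of size $t$ is a collection of $t$ disjoint ordered pairs of indices.
We associate with it the product
\[
 P_M=\prod_{(u,v)\in M}(z_u-z_v).
\]
By \eqref{eq:Olson}, $P_M\neq0$ implies $t\leq\delta$.
Expanding $P_M$ gives a signed sum of the elements $z_A$,
where $A$ contains exactly one index from each pair.

\begin{lemma}\label{lem:relation}
Every sequence over $G$ of length at least $2\delta+q$
has disjoint subsequences $A$ and $B$ with equal sums,
such that $|A|\leq\delta$ and $|B|=|A|+q$.
\end{lemma}

\begin{proof}
Take a largest matching $M$ with $P_M\neq0$.
It has at most $\delta$ pairs, so there is a set $U$ of $q$ unmatched indices.
By maximality, $P_Mz_u=P_Mz_v$ for all $u,v\in U$.
Hence, for any $u\in U$,
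\[
 P_Mz_U\;=\;P_Mz_u^q\;=\;P_M .
\]
Choose $g$ such that $X^g$ has a nonzero coefficient in $P_M$.
There are sets $A'$ and $B'$, each containing one index from every pair of $M$,
with $z_{A'}=X^g=z_{B'}z_U$.
Take $A=A'\setminus B'$ and $B=(B'\setminus A')\cup U$.
\end{proof}

\begin{theorem}\label{th:p}
Let $G$ be a nontrivial finite abelian $p$-group.
If $r$ is a multiple of $\exp(G)$ that satisfies \eqref{eq:pgroup}, then
\[
 s_r(G)\;=\;r+D(G)-1 .
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq:pgroup} says that $r\geq3\delta+2q-2$.
In view of \eqref{eq:lower}, suppose for a contradiction
that a sequence of length $r+\delta$ has no zero-sum subsequence of length $r$.
Let $\lambda:\F_p[G]\to\F_p$ extract the coefficient of $X^0$.

Consider the pairs $(M,W)$, where $M$ is a matching and $W$ is a set of unmatched indices,
such that
\begin{equation}\label{eq:pair}
 |M|+|W|\equiv0\pmod q
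 \qquad\text{and}\qquad
 \lambda(P_Mz_W)\neq0 .
\end{equation}
The pair $(\emptyset,\emptyset)$ is one of them.
Fix a matching $M$ of the largest size $t$ that occurs in such a pair.
Then $t\leq\delta$.
Let $R$ be the set of its unmatched indices, so that
\begin{equation}\label{eq:R}
 |R|\;=\;r+\delta-2t\;\geq\;2\delta+2q-2+2(\delta-t).
\end{equation}
For $W\subseteq R$, define $F(W)=\lambda(P_Mz_W)$ if $q$ divides $t+|W|$,
and $F(W)=0$ otherwise.
The function $F$ is not identically zero.

We first show that $F(W)$ depends only on $|W|$.
Let $u,v\in R\setminus W_0$ be distinct, where $W_0\subseteq R$ and $q$ divides $t+|W_0|+1$.
Then
\[
 F(W_0\cup\{u\})-F(W_0\cup\{v\})\;=\;\lambda\bigl(P_M(z_u-z_v)z_{W_0}\bigr)\;=\;0,
\]
since otherwise a matching of size $t+1$ would occur in \eqref{eq:pair}.
Any two sets of the same size are connected by such exchanges.
For all other sizes, $F$ vanishes by definition.

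Next, we bound the degree of $F$ as a polynomial in the indicator vector $x$ of $W$.
By \eqref{eq:Olson}, the polynomial
\[
 \lambda(P_Mz_W)\;=\;\lambda\Bigl(P_M\prod_{i\in R}\bigl(1+x_i(z_i-1)\bigr)\Bigr)
\]
has degree at most $\delta-t$.
By Lucas' theorem, the indicator of $q\mid t+|W|$ equals $\binom{t+|W|+q-1}{q-1}$ in $\F_p$.
This is a linear combination of the elementary symmetric polynomials
$\binom{|W|}{i}$ with $i<q$.
So the unique multilinear polynomial that represents $F$ has degree at most
\[
 e\;=\;\delta-t+q-1 .
\]
As $F$ is symmetric, we have $F(W)=\varphi(|W|)$, where
$\varphi(w)=\sum_{i=0}^{e}c_i\binom wi$ with $c_i\in\F_p$.
We regard $\varphi$ as a function on all nonnegative integers.

We now prove that $\varphi$ has period $q$.
By \eqref{eq:R}, Lemma~\ref{lem:relation} applies to the terms indexed by $R$.
Let $A,B\subseteq R$ be the resulting sets of indices.
Since $z_A=z_B$ and $|B|=|A|+q$, we have $F(A\cup W)=F(B\cup W)$
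for every $W\subseteq R\setminus(A\cup B)$.
Thus $\psi(w)=\varphi(w+q)-\varphi(w)$ vanishes on an interval of
\[
 |R|-|A|-|B|+1\;\geq\;|R|-2\delta-q+1\;\geq\;2(\delta-t)+q-1\;\geq\;e
\]
consecutive integers.
The $e$th finite difference of $\psi$ is identically zero.
This is a linear recurrence of order $e$ whose first and last coefficients are $\pm1$.
It follows that $\psi(w)=0$ for all $w\geq0$.

Finally, $0\leq r-t\leq|R|$, so we may choose $W\subseteq R$ of size $r-t$.
Every term in the expansion of $P_Mz_W$ corresponds to a subsequence of length $r$,
and none of these has zero sum.
Hence $\varphi(r-t)=0$.
By periodicity, $\varphi(w)=0$ whenever $q$ divides $t+w$.
Then $F$ is identically zero, a contradiction.
\end{proof}

For $G=\Z_k^d$ with $k$ a prime power, we have $3\delta+2q-2=(k-1)(3d+2)$,
so Theorem~\ref{th:p} yields \eqref{eq:primepower}.

\end{document}
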